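# Sharp rates for the simultaneous likelihood-ratio bootstrap over many models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhilova (2015) bounded the error of the multiplier bootstrap for $K$ likelihood-ratio statistics of dimension at most $p$ by $(p^3/n)^{1/8}$, up to logarithms. For i.i.d. data we improve this to $p/\sqrt n$ under her regularity conditions, and to $\sqrt{p/n}+p^{3/2}/n$ for smoother concave models. Both rates are sharp up to powers of $\log(nK)$, and the dependence between models is arbitrary. The main tool is a relative-error Gaussian and bootstrap approximation for intersections of $K$ ellipsoidal cylinders, at the rate $\sqrt{p/n}$ up to logarithms.

## 1. The problem and previous work

Let $Y_1,\dots,Y_n$ be i.i.d., with $n\ge3$. Consider $K$ possibly misspecified models with log-densities $\ell_k(Y,\theta)$, $\theta\in\Theta_k\subset\mathbb R^{p_k}$. Write
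$$p=\max_kp_k,\qquad N=nK,\qquad L=\log N.$$
Let $u_i$ be i.i.d. weights with mean and variance one, independent of the data. Put $\mathcal L_k=\sum_i\ell_k(Y_i,\cdot)$ and $\mathcal L_k^\circ=\sum_iu_i\ell_k(Y_i,\cdot)$. Let $\theta_k^*$ maximize $E\mathcal L_k$ and let $\tilde\theta_k$ maximize $\mathcal L_k$. The square-root likelihood ratios are
$$T_k=\sqrt{2\sup\mathcal L_k-2\mathcal L_k(\theta_k^*)},\qquad T_k^\circ=\sqrt{2\sup\mathcal L_k^\circ-2\mathcal L_k^\circ(\tilde\theta_k)}.$$
Write $P^\circ$ for probability given the data. For thresholds $z_k\ge\sqrt{p_k}$, Theorem 3.1 of [1] states that, with high probability,
$$\big|P^\circ(\exists k:T_k^\circ>z_k)-P(\exists k:T_k>z_k)\big|\le C\Big(\frac{p^3}{n}\Big)^{1/8}\log^{9/8}K\,\log^{3/8}\Big(n\sum_kp_k\Big).\tag{1}$$
The underlying problem is to approximate the joint law of the norms of $K$ dependent score vectors. The strongest relevant results known to me are as follows.

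* **Rectangles.** For unrestricted covariance, the rate $n^{-1/4}$ of [2] was improved to $n^{-1/3}$ by Gao and Zhang [3]. Lopes and Masini [4] and Chernozhukov, Chetverikov, Kato and Koike [5] reached $n^{-1/2}$. All these rates are up to logarithms. Applied to nets on the $K$ unit spheres, [5, Corollary 2] gives $(p+L)^{3/2}/\sqrt n$ up to powers of $\log n$, so it still needs $p^3\ll n$.
* **Bootstrap over rectangles.** A near-$n^{-1/2}$ bound appears in [4], for Gaussian weights and under a tail condition on all pairwise contrasts. Relative-error bounds for rectangles and polyhedra are in [6].
* **One ellipsoid.** Zhilova [7] proved the sharp Gaussian approximation rate $\sqrt{p/n}$ over single ellipsoids. See [8] for centered balls. These results concern $K=1$.
* **Related statistics.** Maxima of second-order $U$-statistics are studied in [9, 10]. Portnoy [11] found the condition $p^{3/2}/n\to0$ for the Wilks approximation in one correctly specified exponential family.

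To my knowledge, the single-ellipsoid rate was not known for exponentially many dependent blocks, and the sharp rate in (1) was not known.

## 2. Results

Put $D_k^2=-\nabla^2E\ell_k(Y_1,\theta_k^*)$ and
$$X_{ik}=D_k^{-1}\nabla\ell_k(Y_i,\theta_k^*),\qquad W_k=\frac1{\sqrt n}\sum_iX_{ik},\qquad W_k^\circ=\frac1{\sqrt n}\sum_i(u_i-1)X_{ik}.$$
Let $(G_k)_k$ be centered Gaussian with the same joint covariance as $(W_k)_k$, and put $Q(z)=P(\exists k:|G_k|>z_k)$.

Fix $b\ge1$ and $\gamma\in[1/2,2]$. Constants $c,C>0$ depend only on $b$. Call $z\in\mathbb R^K$ *admissible* if $z_k\ge\sqrt{p_k}/b$ for all $k$. For a scalar $s$, the vector $z+s$ has coordinates $z_k+s$. Write $\|\cdot\|_m$ for the $L^m$ norm.

**(A)** For each $k$, $EX_{1k}=0$, $\operatorname{Cov}X_{1k}\succeq I/b$, and $\|u_1-1\|_m\,\|\langle v,X_{1k}\rangle\|_m\le b\,m^\gamma|v|$ for all $v$ and all $m\ge2$.

The value $\gamma=2$ covers the sub-exponential scores and weights of [1]. A variance lower bound is implicit in the anti-concentration constant used there. Condition (A) places no restriction on the dependence between blocks. Define
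$$\delta=L^{\gamma+5/2}\,\log n\,\sqrt{\frac{p+L}{n}}.$$

**Theorem 1 (norms of many sums).** Assume (A) and $\delta\le c$, and let $z$ be admissible.

(a) We have $|P(\exists k:|W_k|>z_k)-Q(z)|\le C\delta\,Q(z)+N^{-10}$. With probability at least $1-N^{-10}$, the same bound holds for $P^\circ(\exists k:|W_k^\circ|>z_k)$.

(b) For $0\le s\le c/\sqrt L$, we have $Q(z-s)-Q(z+s)\le C(\delta+s\sqrt L)\,Q(z)+N^{-10}$.

(c) For Gaussian weights, with probability at least $1-N^{-10}$, the bootstrap error in (a) is at most $C\sqrt\delta$ simultaneously for all admissible $z$.

Theorem 1 uses no likelihood structure. To pass to likelihood ratios, let $\Delta$ bound the Wilks remainder in the following sense.

**(W)** With probability at least $1-N^{-20}$ over data and weights, for all $k$,
$$|T_k^2-|W_k|^2|\le\Delta\,(T_k+|W_k|+\sqrt{p_k}),$$
and the same holds for $(T_k^\circ,W_k^\circ)$.

**Theorem 2 (likelihood ratios).** Assume (A), (W) and $\bar\delta:=\delta+\Delta\sqrt L\le c$. For each admissible $z$, with probability at least $1-N^{-9}$,
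$$|P(\exists k:T_k>z_k)-Q(z)|+|P^\circ(\exists k:T_k^\circ>z_k)-Q(z)|\le C\bar\delta\,Q(z)+N^{-9}.$$
For Gaussian weights, with the same probability, the left side is at most $C(\sqrt\delta+\Delta\sqrt L)$ simultaneously for all admissible $z$.

Under the conditions of [1, §5], in the i.i.d. case of §5.3 there, Lemmas B.9–B.10 of [1] give
$$\big|T_k-|W_k|\big|+\big|T_k^\circ-|W_k^\circ|\big|\le C(p+L)\sqrt{L/n}\quad\text{for all }k,$$
with probability at least $1-N^{-20}$. These lemmas are union bounds over the single-model results of [12, 13], and here $C$ also depends on the constants in those conditions. Hence, under (A) and those conditions, **the right side of (1) can be replaced by**
$$C\Big(\delta+\frac{L(p+L)}{\sqrt n}\Big).\tag{2}$$

One more derivative gives a better rate. Normalize each model so that $\theta_k^*=0$ and $D_k=I$.

**(S)** Each $\Theta_k$ is convex and contains the ball $|\theta|\le1/b$. On this ball $\ell_k$ is $C^4$, $\|\nabla^4\ell_k\|\le n^b$ and $\|E\nabla^4\ell_k\|\le b$. Also $\|\nabla^m\ell_k(Y_1,\theta)[v_1,\dots,v_m]\|_{\psi_1}\le b$ there, for $m=2,3$ and unit vectors $v_j$. With probability at least $1-N^{-21}$, all $\mathcal L_k$ and $\mathcal L_k^\circ$ are concave.

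The last requirement holds, for example, for concave $\ell_k$ and nonnegative weights.

**Proposition 3.** Under (A) and (S), condition (W) holds with $\Delta=CL^C(\sqrt{p/n}+p^{3/2}/n)$, provided this quantity is at most one.

These rates cannot be improved in $n$ or $p$.

**Theorem 4 (lower bounds, already for $K=1$).**

(a) Let $p\le n$ and $\ell(Y,\theta)=-|Y-\theta|^2/2$, so that $T=|W|$. There are two data laws with uniformly sub-Gaussian, nondegenerate scores such that every estimator of $P(T>\sqrt p)$ errs by at least $c\sqrt{p/n}$, with probability at least $1/4$, under one of them.

(b) Let $p=\lfloor n^s\rfloor$ and let the weights be as in (A). For $0<s\le1/2$ there are correctly specified models with Gaussian score and nonrandom Lipschitz Hessian such that, with probability tending to one,
$$P(T>\sqrt p)-P^\circ(T^\circ>\sqrt p)\ge c\,p/\sqrt n.$$
For $1/2<s\le2/3$ there are correctly specified models satisfying (S) for which the same holds with $c\,p^{3/2}/n$.

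Up to powers of $L$, the results are as follows.

| Statistics | Sharp error | Range of validity |
|---|---|---|
| Score norms | $\sqrt{p/n}$ | $p\ll n$ |
| Likelihood ratios under (S) | $\sqrt{p/n}+p^{3/2}/n$ | $p\ll n^{2/3}$ |
| Likelihood ratios under the conditions of [1] | $p/\sqrt n$ | $p\ll n^{1/2}$ |

The relative error also justifies the multiplicity correction of [1]. Define
$$z_k^\circ(a)=\inf\{z\ge0:P^\circ(T_k^\circ>z)\le a\},\qquad a^\circ=\sup\{a\in(0,\alpha]:P^\circ(\exists k:T_k^\circ>z_k^\circ(a))\le\alpha\}.$$

**Corollary 5.** Assume (A), (W), $\bar\delta\sqrt L\le c$ and $1/n\le\alpha\le1/4$. Then
$$|P(\exists k:T_k>z_k^\circ(a^\circ))-\alpha|\le C\alpha\,\bar\delta\sqrt L.$$

Theorem 3.2 of [1] needs the corrected level to exceed the additive approximation error, although that level can be as small as $\alpha/K$. Corollary 5 has no such restriction.

**Scope.** I treat i.i.d. data, the case in which [1] gives an explicit rate. The powers of $L$ are not claimed to be optimal; for bounded $p$, those of [5] are better. The sharp bootstrap bounds hold for each fixed $z$. The bounds that are uniform in $z$ are weaker.

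**Method.** The proof uses Lindeberg replacement and Nazarov's normal-ray argument [14]. For polyhedra, log-concavity of facet measures and estimates on their derivatives appear in [3, 4]. Our facets are curved and not convex. We recover log-concavity by conditioning on the block that defines a facet, and show that curvature costs only a factor $\sqrt p$. The replacement errors then telescope against the smoothed surface area inside a martingale, which handles the bootstrap without pairwise moment conditions.

## 3. Conventions and smoothing

Write $X_{ik}=\Pi_k\tilde X_i$, where $\tilde X_i$ has identity covariance in some $\mathbb R^d$. Put $M_k=\Pi_k^\top\Pi_k$ and $|y|_k=|\Pi_ky|$. The matrix $M_k$ has rank $p_k$, and its nonzero eigenvalues lie in $[c,C]$. Let $P_k$ be the projection onto its range.

We treat two cases together:

* $\xi_i=\tilde X_i/\sqrt n$, with $\mathcal F_i$ trivial;
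* $\xi_i=(u_i-1)\tilde X_i/\sqrt n$, with $\mathcal F_i=\sigma(Y_1,\dots,Y_i)$.

In both cases the $\xi_i$ are i.i.d. with covariance $I/n$, and $E[\xi_i\mid\mathcal F_i]=0$. Set
$$q=C_0L,\quad B=\frac{Cq^\gamma}{\sqrt n},\quad\Gamma=L\sqrt{p+L},\quad\frac1\beta=C_1B\Gamma\log n,\quad\rho=\frac q\beta,\quad t_*=\frac L{\beta^2}.$$
For $\xi=\xi_1$ or $\xi\sim N(0,I/n)$, and unit vectors $v$ in the range of $M_k$,
$$\|\langle v,\xi\rangle\|_{2q}\le B,\qquad\|\langle v,\xi\rangle\|_4\le C/\sqrt n,\qquad\big\||P_k\xi|\big\|_{2q}\le B\sqrt{p_k}.\tag{3}$$
We choose first $C_0$, then $C_1$, then the constant in $\delta\le c$. This makes $\beta B(q+\sqrt p)$ and $\rho\sqrt L\asymp C_1\delta$ as small as needed. It also gives $1\le\beta\le\sqrt n$ and $1/n\le t_*\le1$, and makes $n$ larger than any fixed constant. Until Step 4 of §6, constants do not depend on $C_1$. When thresholds are slightly lowered, we double $b$.

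Throughout,
$$y=x+\sqrt t\,Z,\qquad t\in[t_*,2],$$
where $x$ is a partial sum of the $\xi_i$ and $Z\sim N(0,I)$ is independent of it. The Rosenthal–Pinelis inequality [15] gives, for every matrix $R$,
$$\big\||Ry|\big\|_{2q}\le C\big(\sqrt q\,\|R\|_F+q\big\||R\xi_1|\big\|_{2q}\big).\tag{4}$$
In particular, $\||P_ky|\|_{2q}\le C\sqrt{qp_k}$.

**Negligible terms.** Let $A$ denote absolute constants independent of $C_0$. An event is *rare* if its probability is at most $N^Ae^{-q/A}$. A random variable is *negligible* if its $L^1$ norm obeys this bound. Write $\le_*$ for an inequality up to an additive negligible term.

Every integrand below that is restricted to a rare event has $L^2$ norm at most $N^A$, by (3) and (4). Rare events can therefore be discarded by Cauchy–Schwarz. Negligibility survives conditional expectations, square roots, and sums of polynomially many terms. All estimates are uniform in the deterministic parameters. We take $C_0$ so large that the finitely many bounds $N^Ae^{-q/A}$ that occur are below $N^{-100}$.

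**Smoothing.** For admissible $z$, define
$$f_k(y)=\frac{|y|_k^2-z_k^2}{2z_k},\quad\lambda_k=e^{\beta f_k},\quad\Lambda=\sum_k\lambda_k,\quad\Psi=e^{-\Lambda},\quad\phi_k=\beta\lambda_k\Psi\le\beta.$$
A subscript $z$ shows the thresholds when needed. We have $\nabla\Psi=-\sum_k\phi_k\nabla f_k$ and $\nabla f_k=H_ky$, where $H_k=M_k/z_k$ satisfies
$$\|H_k\|\le C/\sqrt{p_k},\qquad\|H_k\|_F\le C,\qquad\operatorname{tr}H_k\le C\sqrt{p_k}.$$

Call $k$ *active* at $y$ if $|f_k(y)|\le\rho$. Then $|\nabla f_k|\asymp1$. If $f_k\le\rho$, and in particular if $\Lambda\le q$, then $|\nabla f_k|\le C$. The products $\Psi\lambda_j$ and $\Psi\lambda_j\lambda_k$ are at most $Ce^{-q/2}$ unless $\Lambda\le q$ and their indices are active. We may thus restrict integrals with these weights to that region.

Choose a smooth function $w_j\asymp1$ of $P_jy$, with bounded derivatives, equal to $|\nabla f_j|$ near the set where $j$ is active. Define the smoothed probability, surface area and layer probability by
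$$F_t(x)=E_Z\Psi(y),\qquad S_t(x)=E_Z\sum_jw_j\phi_j(y),\qquad V_t(x,a)=E_Z[\Psi_{z+a}(y)-\Psi_z(y)].$$
Since $f_{k,z+a}\le f_{k,z}-a/2$, we have $\Lambda_{z+a}\le e^{-1/2}\Lambda_z$ for $a\ge1/\beta$. For such $a$,
$$\Psi_{z+a}-\Psi_z\asymp e^{-\Lambda_{z+a}}\min(1,\Lambda_z),\qquad(\Lambda+\Lambda^2)\Psi\le C(\Psi_{z+1/\beta}-\Psi_z).\tag{5}$$
In particular, $S_t(x)\le C\beta V_t(x,1/\beta)$.

**Lemma 6.** If $1/\beta\le a\le C$ and $t\le t'\le t+1/n$, then $V_t(x,a)\le_*CV_{t'}(x,a)$.

*Proof.* We may assume $\Lambda_{z+a}(y)\le q$. Then all gradients $\nabla f_k(y)$ are bounded, for both threshold vectors. Add an independent $N(0,(t'-t)I)$ vector to $y$. Off a rare event, each $\beta f_k$ changes by at most $C\beta(B+B^2\sqrt p)\le1/q$. So $e^{-\Lambda_{z+a}}\min(1,\Lambda_z)$ changes by a bounded factor. Apply (5). ∎

## 4. Two geometric estimates

Put $\eta=\sqrt{t/L}$ and $d_j=t^{-1/2}\langle Z,H_jy\rangle-\operatorname{tr}H_j$. Off a rare event, $|P_jZ|\le C\sqrt{p_j+L}$ for all $j$, and
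$$|d_j|\le C/\eta\quad\text{whenever }|H_jy|\le C.\tag{6}$$
For $p_j<L$, this follows by bounding the two terms of $d_j$ separately. For $p_j\ge L$, write
$$d_j=t^{-1/2}\langle Z,H_jx\rangle+(\langle Z,H_jZ\rangle-\operatorname{tr}H_j).$$
The Gaussian tail bound and the Hanson–Wright inequality bound this by $C\sqrt{L/t}\,|H_jx|+C\sqrt L$. Finally, $|H_jx|\le|H_jy|+C|P_jZ|/\sqrt{p_j}\le C$.

Let $\mathcal G_J(y)$ be the Gram determinant of $(\nabla f_j(y))_{j\in J}$.

**Lemma 7 (facets and ridges).** For $m=1,2$,
$$E_Z\sum_{|J|=m}\mathcal G_J\,\Psi\prod_{j\in J}\beta\lambda_j\ \le_*\ C\eta^{-m}V_t(x,C\eta).$$

*Proof.* Fix $x$. By (6), we may restrict the $J$-th term to the set $\mathcal Y_J$ on which $\Lambda\le q$, $\mathcal G_J>0$, and $|d_j|\le C/\eta$ for $j\in J$.

For $s\in(0,\eta)^J$, put $R_s=I+\sum_{j\in J}s_jH_j$. Let $\varphi$ be the density of $N(x,tI)$. For $H\succeq0$ we have $\log\det(I+H)\ge\operatorname{tr}H-\|H\|_F^2/2$. Hence, on $\mathcal Y_J$,
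$$\log\frac{\varphi(R_sy)\det R_s}{\varphi(y)}\ge-\sum_{j\in J}s_jd_j-C\eta^2/t-C\eta^2\ge-C.$$
Since $\|R_s\|\le C$, we also have
$$\mathcal J:=\det\big(\langle\nabla f_i,R_s^{-1}\nabla f_j\rangle\big)_{i,j\in J}\ge c\,\mathcal G_J.$$
Average over $s$ and substitute $y'=R_sy$. The restricted sum is at most $C\eta^{-m}\int\varphi(y')\,\mathcal I(y')\,dy'$, where
$$\mathcal I(y')=\sum_{|J|=m}\int_{(0,\eta)^J}\Big[1_{\mathcal Y_J}\,\mathcal J\,\Psi\prod_{j\in J}\beta\lambda_j\Big](R_s^{-1}y')\,ds.$$

Let $\zeta_k$ be independent with $P(\zeta_k>v)=\exp(-e^{\beta v})$. The random convex set $\mathcal C=\{y:f_k(y)\le\zeta_k\ \forall k\}$ contains $y$ with probability $\Psi(y)$. The map $s\mapsto(f_j(R_s^{-1}y'))_{j\in J}$ has absolute Jacobian $\mathcal J$. By the area formula, $\mathcal I(y')$ is the expected number of pairs $(J,s)$ for which $y=R_s^{-1}y'$ lies in $\mathcal Y_J$ and
$$f_j(y)=\zeta_j\ \ (j\in J),\qquad f_k(y)<\zeta_k\ \ (k\notin J).$$

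For such a pair, $y'=y+\sum_js_j\nabla f_j(y)$, so $y$ is the nearest point of $\mathcal C$ to $y'$. This determines $y$, then $J$, and then $s$ by linear independence. So there is at most one pair. If there is one, then $y'\notin\mathcal C$, while $f_k(y')\le\zeta_k+C\eta$ for all $k$. Therefore $\mathcal I(y')\le\Psi_{z+2C\eta}(y')-\Psi_z(y')$. ∎

**Lemma 8 (Laplacian of the surface area).**
$$-\operatorname{tr}\nabla^2S_t(x)\le_*\frac{C\Gamma}t\big(S_t(x)+\eta^{-1}V_t(x,C\eta)\big).$$

*Proof.* Put $\nu_j=\nabla f_j/w_j$ and $\omega_j=\langle Z,\nu_j\rangle$. For active $j$, the vector $\nu_j$ has unit length.

*Active normals are not nearly opposite.* We claim that, off a rare event,
$$|\nu_j+\nu_k|\ge c/\sqrt L\quad\text{for all active }j,k.\tag{7}$$
Let $M=aH_j+a'H_k$, with $a,a'$ in a $1/n$-grid of $[c,C]$, and let $\bar z=z_j+z_k$. For $\tau>0$, the spectral theorem gives $M\preceq\min(M,\tau)+M^2/\tau$. By (3) and (4), off a rare event,
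$$\langle y,\min(M,\tau)y\rangle\le C(q\tau\bar z^2+q^2B^2\bar z).$$
If $j$ and $k$ are active, then $\langle y,My\rangle\ge c\bar z$. Take $\tau=c'/(q\bar z)$ with $c'$ small. Since $qB$ is small, we get $|My|^2\ge c\tau\bar z/2\ge c''/L$. For one grid point, $\nu_j+\nu_k=My+O(1/n)$. This proves (7).

Gaussian integration by parts gives
$$-\sqrt t\,\operatorname{tr}\nabla^2S_t=-\sum_jE_Z\langle Z,\nabla(w_j\phi_j)\rangle.$$
In the $j$-th term, split $Z=\omega_j\nu_j+(Z-\omega_j\nu_j)$.

*Normal part.* Integrating by parts again, with $Z=(y-x)/\sqrt t$, this part becomes
$$E_Z\,w_j\phi_j\big[\operatorname{div}_y(\omega_j\nu_j)-t^{-1/2}\omega_j^2\big].$$
For active $j$, the derivative of $\nu_j$ is $(I-\nu_j\nu_j^\top)H_j/w_j$. So the bracket equals
$$-\omega_jd_j/w_j+t^{-1/2}+O(|P_jZ|/\sqrt{p_j}).$$
By (6), this is at most $C\Gamma/\sqrt t$ off a rare event.

*Tangential part.* We have
$$\nabla(w_j\phi_j)=\phi_j\nabla w_j+\beta w_j\phi_j\Big(\nabla f_j-\sum_k\lambda_k\nabla f_k\Big).$$
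The terms with $\nabla w_j$ contribute at most $C\sqrt L\,S_t$, because $\nabla w_j$ lies in the range of $P_j$ and has norm at most $C/\sqrt{p_j}$. The terms parallel to $\nabla f_j$ vanish for active $j$. Combining $(j,k)$ with $(k,j)$, what remains is
$$E_Z\sum_{j<k}\beta^2\lambda_j\lambda_k\Psi\,w_jw_k\,(1-\langle\nu_j,\nu_k\rangle)\,\langle Z,\nu_j+\nu_k\rangle.$$
The vector $\nu_j+\nu_k$ lies in a fixed subspace of dimension at most $2p$. So by (7), off a rare event,
$$|\langle Z,\nu_j+\nu_k\rangle|\le C\sqrt{p+L}\,|\nu_j+\nu_k|\le C\sqrt{L(p+L)}\,(1+\langle\nu_j,\nu_k\rangle).$$
For active indices, $1-\langle\nu_j,\nu_k\rangle^2\asymp\mathcal G_{\{j,k\}}$. Lemma 7 therefore bounds the sum by $C\sqrt{L(p+L)}\,\eta^{-2}V_t(x,C\eta)$. Divide by $\sqrt t$ to conclude. ∎

## 5. One replacement step

Let $\xi$ be independent of $(x,Z)$, and distributed either as $\xi_1$ or as $N(0,I/n)$. For a function $f$, write
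$$\mathcal Df=f(x+\xi)-f(x)-\langle\nabla f(x),\xi\rangle.$$

**Lemma 9.** Put $\epsilon=\Gamma S_t(x)/(nt)$. There are nonnegative functions $\kappa,\Upsilon$ of $(x,\xi)$, with $\Upsilon\le CS_t(x)$, such that:

(a) $E_\xi\mathcal DS_t\le_*-cE_\xi\kappa+C\epsilon$;

(b) $\big|E_\xi\mathcal DF_t-\frac1{2n}\operatorname{tr}\nabla^2F_t(x)\big|\le_*CB(E_\xi\kappa+\epsilon)$;

(c) $|\mathcal DS_t|+B^{-1}|\mathcal DF_t|\le_*C\sqrt{S_t(x)\Upsilon}$, and $E_\xi\Upsilon\le_*E_\xi\kappa+C\sqrt{p+L}\,\epsilon$.

The term $\kappa$ enters (a) and (b) with opposite signs, and will cancel in §6.

*Proof.* At negligible cost, replace $\xi$ by $h=\xi\,1\{|P_k\xi|\le eB\sqrt{p_k}\ \forall k\}$. Note that $Ehh^\top\preceq I/n$. Fix $j$, put $h^\perp=(I-P_j)h$, and for $0\le\tau\le1$ define
$$g_j(\tau)=E\big[\phi_j(y+\tau h^\perp)\mid x,h,P_jZ\big],\qquad\mathcal E_j(\tau)=e^{\tau l_j-\tau^2v_j/2},$$
where $l_j=\langle Z,P_jh\rangle/\sqrt t$ and $v_j=|P_jh|^2/t$. Since $t\ge t_*$, the product $qv_j$ is small. Hence $|l_j|\le1$ off a rare event. The value $g_j(0)$ does not depend on $h$, and $\sum_jE_Zg_j(0)\asymp S_t(x)$. We drop the index $j$ where no confusion can arise.

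*Step 1: regularity of $g$.* Given $P_jZ$, the factor $\lambda_j$ is constant and $\Psi$ is log-concave. By Prékopa's theorem, $g$ is log-concave.

For $v$ in the range of $M_k$, (3) gives $\|\langle v,h^\perp\rangle\|_{2q}\le2B|v|$. So, off a rare event, for all $k$,
$$|\langle\nabla f_k(y),h^\perp\rangle|\le CB|\nabla f_k(y)|,\qquad|P_kh^\perp|\le CB\sqrt{p_k}.$$
The second bound gives $|H_kh^\perp|+\langle H_kh^\perp,h^\perp\rangle\le CB$. Thus, whenever $\Lambda(y+\tau h^\perp)\le q$,
$$|\partial_\tau\log\phi_j(y+\tau h^\perp)|=\beta\Big|\sum_k\lambda_k\langle\nabla f_k,h^\perp\rangle\Big|\le C\beta qB\le\tfrac12.$$
When $\Lambda>q$, the derivative of $\phi_j$ carries a factor $e^{-q/2}$. Hence
$$|g'|\le g/2+\varepsilon\quad\text{on }[0,1],\tag{8}$$
with $\varepsilon\ge0$ negligible and independent of $\tau$.

*Step 2: Taylor remainder of $g$.* Put
$$\mu=g'(0)/g(0),\quad\bar\mu=\min(1,|\mu|),\quad\kappa_j=g(0)-e^{-\mu}g(1),\quad R(\tau)=g(\tau)-g(0)-\tau g'(0).$$
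By log-concavity, $g(\tau)=g(0)e^{\tau\mu-\psi(\tau)}$, where $\psi$ is nonnegative and nondecreasing. So $0\le\kappa_j\le g(0)$, and
$$R(\tau)=g(0)(e^{\tau\mu}-1-\tau\mu)-e^{\tau\mu}g(0)(1-e^{-\psi(\tau)}).$$
If $|\mu|\le1$, this gives
$$|g'(0)|\le_*\bar\mu g(0),\qquad|R(\tau)|\le_*\bar\mu^2g(0)+3\kappa_j,\qquad R(1)\le_*\bar\mu^2g(0)-\kappa_j/3.\tag{9}$$
If $|\mu|>1$, then (8) gives $g(0)\le2\varepsilon$, and Gronwall's inequality gives $g+|g'|\le C\varepsilon$. So (9) holds in this case too.

By Gaussian integration by parts, $g'(0)=\langle\mathbf m,h\rangle$, where
$$\mathbf m=t^{-1/2}E[\phi_j(y)(I-P_j)Z\mid x,P_jZ].$$
Test $\mathbf m$ against a unit vector and truncate the Gaussian coordinate at $2\sqrt q$. This gives $|\mathbf m|\le t^{-1/2}(2\sqrt q\,g(0)+\beta e^{-2q})$. Put $\bar l=\min(1,|l|+v)$. Since $\mathbf m$ does not depend on $h$,
$$g(0)E_h\bar\mu^2\le_*\frac{CL}{nt}\,g(0),\qquad E_h\bar l^{\,2}\le_*\frac{C(p+L)}{nt}.\tag{10}$$

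*Step 3: cancellation within block $j$.* Put $c_j=\langle H_jy,h\rangle$ and
$$\Xi_0=E_h[\mathcal E(\tau)-1-\tau l],\qquad\Xi_1=E_h[c_j(\mathcal E(\tau)-1-\tau l)].$$
Both have mean zero in $Z$. Indeed, $\mathcal E-1-\tau l$ contains only Hermite terms of degree at least two, while $c_j$ is affine in $Z$. Hypercontractivity gives
$$\|\mathcal E-1\|_{L^{2q}(Z)}\le C\sqrt{qv},\qquad\|\mathcal E-1-\tau l\|_{L^{2q}(Z)}\le Cqv,$$
and (3) gives $(E_hv^2)^{1/2}\le Cp_j/(nt)$. The gradients are
$$\nabla_Z\Xi_0=\frac\tau{\sqrt t}E_h[(\mathcal E-1)P_jh],$$
$$\nabla_Z\Xi_1=\sqrt t\,H_jE_h[(\mathcal E-1-\tau l)h]+\frac\tau{\sqrt t}E_h[c_j(\mathcal E-1)P_jh].$$
For any scalar function $f$, we have $|E_h[fh]|\le n^{-1/2}\|f\|_{L^2(h)}$. Also $\|c_j\|_{L^4(h)}\le C|H_jy|/\sqrt n$, and $\||H_jy|\|_{2q}\le C\sqrt q$ by (4). The inequalities of Hölder and Minkowski now give
$$\big\||\nabla_Z\Xi_0|\big\|_q\le\frac{C\sqrt{qp}}{nt},\qquad\big\||\nabla_Z\Xi_1|\big\|_q\le\frac{Cq\sqrt p}{\sqrt n\,nt}.$$
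Apply the Gaussian inequality $\|f-Ef\|_q\le C\sqrt q\,\||\nabla f|\|_q$ conditionally on $x$. Since $\sqrt{q/n}\le CB$, off a rare event,
$$|\Xi_0|\le C\Gamma/(nt),\qquad|\Xi_1|\le CB\Gamma/(nt).\tag{11}$$

*Step 4: assembly.* The first-order Taylor remainder of $\mathcal Eg$ is
$$\mathcal R_j(\tau)=(\mathcal E(\tau)-1-\tau l)g(0)+(\mathcal E(\tau)-1)\tau g'(0)+\mathcal E(\tau)R(\tau).\tag{12}$$
The weights $w_j$ and $c_j$ depend on $y$ only through $P_jy$. The Cameron–Martin formula in the direction $P_jh$ therefore gives
$$\mathcal DS_t=\sum_jE_Z[w_j\mathcal R_j(1)],$$
$$\mathcal DF_t=-\sum_j\int_0^1E_Z\big[c_j(\mathcal E_j(\tau)g_j(\tau)-g_j(0))\big]d\tau=\tfrac12\nabla^2F_t[h,h]-\sum_j\int_0^1E_Z[c_j\mathcal R_j(\tau)]\,d\tau.$$
Off a rare event, $\mathcal E\asymp1$, $|\mathcal E-1|\le C\bar l$ and $|c_j|\le CB|\nabla f_j(y)|$. Moreover $|\nabla f_j(y)|\le C$ unless $f_j(y)>\rho$, and on that set $g$ and $g'$ are negligible.

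Set $\kappa=\sum_jE_Z\kappa_j$. Bound the first term of (12) by (11), after taking $E_h$. Bound the other two by (9), (10) and Cauchy–Schwarz. This proves (a) and (b). In (a), the one-sided bound on $R(1)$ applies because $w_j\mathcal E\asymp1$ is positive.

Without averaging over $h$, the same formulas give
$$|\mathcal DS_t|+B^{-1}|\mathcal DF_t|\le_*C\sum_jE_Z[(\bar l_j+\bar\mu_j)g_j(0)+\kappa_j].$$
Put $\Upsilon=\sum_jE_Z[(\bar l_j^{\,2}+\bar\mu_j^2)g_j(0)+\kappa_j]$. Then (c) follows from Cauchy–Schwarz, $\kappa_j\le g_j(0)$ and (10). ∎

## 6. Proof of Theorem 1

Put $x_i=\xi_1+\dots+\xi_i$ and $t_i=t_*+1-i/n$, and write $E_i=E[\,\cdot\mid\mathcal F_i]$. Using thresholds $z+r$ with $r\ge0$, define
$$U_i(r)=E_iF_{t_i}(x_i),\qquad\bar S_i(r)=E_iS_{t_i}(x_i),\qquad\pi(r)=1-U_0(r)+N^{-20}.$$

**Step 1: Gaussian anti-concentration.** We have
$$U_0'(r)=\tfrac12E\sum_j\phi_j\big(1+|y|_j^2/(z_j+r)^2\big),$$
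with $x=0$ and $t=t_0$. For active $j$, the bracket is at most $C\mathcal G_{\{j\}}$. Lemma 7 with $m=1$ gives
$$0\le-\pi'(r)\le C\sqrt L\,\pi(r).\tag{13}$$

**Step 2: the induction hypothesis.** We show that, with probability at least $1-N^{-10}$,
$$|U_i(r)-U_0(r)|\le\sqrt L\,\pi(r)/\beta\quad\text{for all }i\le n\text{ and }r\in\beta^{-1}\mathbb N_0.\tag{14}$$
For $r\ge n$ we have $1-U_i(r)\le1-U_i(n)$, which is negligible by (4). So only polynomially many grid points remain.

Fix one such $r$, and put $\sigma=\sqrt L\,\pi(r)$ and $\epsilon_i=\Gamma\sigma/(nt_i)$. Let $\Omega_{i-1}\in\mathcal F_{i-1}$ be the event that (14) holds up to time $i-1$, for all grid points. On this event, monotonicity and (13) give
$$E_{i-1}V_{t_{i-1}}(x_{i-1},a)=U_{i-1}(r+a)-U_{i-1}(r)\le Ca\sigma\qquad(a\ge1/\beta).$$
By Lemma 6 and (5), for $t\in[t_i,t_{i-1}]$ and $1/\beta\le a\le C$,
$$E_{i-1}V_t(x_{i-1},a)\le_*Ca\sigma,\qquad E_{i-1}S_t(x_{i-1})\le_*C\sigma.\tag{15}$$

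Apply Lemma 9 with $x=x_{i-1}$ and $t=t_i$, once to $\xi_i$ and once to an independent $N(0,I/n)$ vector. Mark the Gaussian quantities by a prime. Since $E_i\xi_i=0$,
$$U_i-U_{i-1}=E_i\mathcal DF_t-E_{i-1}\mathcal D'F_t,\qquad\bar S_i-\bar S_{i-1}=E_i\mathcal DS_t-E_{i-1}\mathcal D'S_t.$$
Note that $\eta\ge1/\beta$. The heat equation, Lemma 8 and (15) give
$$-E_{i-1}\mathcal D'S_t=-\tfrac12\int_{t_i}^{t_{i-1}}E_{i-1}\operatorname{tr}\nabla^2S_s(x)\,ds\le_*C\epsilon_i.$$
By Lemma 9(a), it follows that $E_{i-1}\kappa'\le_*C\epsilon_i$.

**Step 3: the martingale.** For either sign, set
$$I_i=1_{\Omega_{i-1}}\big[\pm(U_i-U_{i-1})+C_2B(\bar S_i-\bar S_{i-1})\big],\qquad k_i=1_{\Omega_{i-1}}E_{i-1}\kappa.$$
The Laplacian terms in the two applications of Lemma 9(b) cancel. For a large constant $C_2$, parts (a) and (b) give
$$E_{i-1}I_i\le_*-Bk_i+CB\epsilon_i.$$
Part (c) and (15) give
$$|I_i|\le_*1_{\Omega_{i-1}}\,CB\sqrt{\sigma\min\{\sigma,E_i(\Upsilon+\Upsilon')\}}.$$
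Clip $I_i$ at this bound to obtain $\tilde I_i$. The change is negligible, $|\tilde I_i|\le CB\sigma$, and
$$E_{i-1}\tilde I_i^2\le_*CB^2\sigma\big(k_i+\sqrt{p+L}\,\epsilon_i\big).$$
Take $\vartheta=c/(B\sigma\sqrt{p+L})$ with $c$ small. Then $|\vartheta\tilde I_i|\le1$ and
$$E_{i-1}\tilde I_i+\vartheta E_{i-1}\tilde I_i^2\le_*CB\epsilon_i.$$
Because $e^v\le1+v+v^2$ for $|v|\le1$, the process
$$\exp\sum_{i\le m}\big(\vartheta\tilde I_i-\vartheta E_{i-1}\tilde I_i-\vartheta^2E_{i-1}\tilde I_i^2\big)$$
is a supermartingale. It stays below $e^q$ with probability at least $1-e^{-q}$. Since $\sum_i1/(nt_i)\le C\log n$, on that event, for all $m$,
$$\sum_{i\le m}I_i\le_*CB\Gamma\sigma\log n+q/\vartheta\le CB\Gamma\sigma\log n.$$

On $\Omega_{m-1}$ the sum telescopes. As $\bar S_m\ge0$ and $\bar S_0\le C\sigma$, we obtain
$$|U_m(r)-U_0(r)|\le_*CB\Gamma\sigma\log n=\frac C{C_1}\cdot\frac\sigma\beta\le\frac\sigma{2\beta}$$
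for $C_1$ large. By Markov's inequality and a union bound, all negligible terms are below $N^{-25}\le\sigma/(2\beta)$, except with probability $N^{-20}$. Induction on $m$ proves (14).

**Step 4: removing the smoothing.** For fixed $x$, the variable $|x+\sqrt{t_*}Z|_k$ is $C\sqrt{t_*}$-Lipschitz in $Z$. Its second moment is $|x|_k^2+t_*\operatorname{tr}M_k$. Off a rare event, it is therefore within $C\rho$ of the square root of that number. Put $z_k'=(z_k^2+t_*\operatorname{tr}M_k)^{1/2}$. Then, uniformly in $x$,
$$E_Z\Psi_{z'-C\rho}(x+\sqrt{t_*}Z)\le_*1\{|x|_k\le z_k\ \forall k\}\le_*E_Z\Psi_{z'+C\rho}(x+\sqrt{t_*}Z).\tag{16}$$
Use (16) for $x=x_n$ and for $x\sim N(0,I)$, and apply (14) with base thresholds $z'-C\rho$. By (13), $\pi$ changes by a factor at most $e^{C\rho\sqrt L}\le1+C\delta$ over the relevant range of $r$. This proves (a).

The map $z_k\mapsto z_k'$ is 1-Lipschitz. So (13) and (16), with base thresholds $z'-s-C\rho$, also prove (b).

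**Step 5: the uniform bound.** Work in the original block coordinates. For Gaussian weights, $W^\circ$ is conditionally $N(0,\Sigma+D)$, where $\Sigma=\operatorname{Cov}X_1$ and $D=n^{-1}\sum_iX_iX_i^\top-\Sigma$. Truncate as in Lemma 9 and apply the matrix and scalar Bernstein inequalities [16]. Off a rare event, all blocks satisfy
$$\|D_{jk}\|\le\epsilon_0,\qquad|\operatorname{tr}D_{kk}|\le\epsilon_0\sqrt{p_k},\qquad\text{where }\epsilon_0=CB\sqrt{pL}.$$
Fix such data, and let $G^s\sim N(0,\Sigma+sD)$ for $0\le s\le1$. Now use $\beta=\sqrt{L/\epsilon_0}$. The proof of (13), taken with $t=1$, needs only well-conditioned blocks, $\beta\le n$ and small $q/\beta$. It therefore applies to every $G^s$. Gaussian interpolation and (5) give, uniformly in $z$,
$$|\partial_sE\Psi(G^s)|=\tfrac12|E\langle D,\nabla^2\Psi(G^s)\rangle|\le_*C\epsilon_0\beta^2E(\Lambda+\Lambda^2)\Psi\le C\epsilon_0\beta\sqrt L.$$
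By (13), removing the smoothing costs $CL^{3/2}/\beta$. The total is $CL\sqrt{\epsilon_0}\le C\sqrt\delta$. This proves (c). ∎

## 7. Likelihood ratios

**Proof of Theorem 2.** On the event in (W), $|T_k-|W_k||\le C\Delta$ whenever either quantity exceeds $\sqrt{p_k}/b$. So, for every admissible $z$,
$$|W_k|>z_k+C\Delta\ \Longrightarrow\ T_k>z_k\ \Longrightarrow\ |W_k|>z_k-C\Delta.$$
The same holds for the bootstrap quantities. By Markov's inequality, the event in (W) has $P^\circ$-probability at least $1-N^{-10}$, except on a data event of probability at most $N^{-10}$. This exceptional event does not depend on $z$. Now apply Theorem 1 at $z\pm C\Delta$. ∎

**Proof of Corollary 5.** Let $\bar z_k(a)$ be the upper $a$-quantile of $|G_k|$. For $a,a'\le1/2$, we have $\bar z_k(a)\ge\sqrt{p_k}/(2b)$, and Gaussian isoperimetry gives
$$|\bar z_k(a)-\bar z_k(a')|\le C|\log(a/a')|.$$
Fix $a\in[1/(2N),1/3]$. Apply Theorem 2 to $K$ copies of model $k$, at the thresholds $\bar z_k(a(1\pm C\bar\delta))$. This shows that $z_k^\circ(a)$ lies between those thresholds. Hence, with probability at least $1-CN^{-8}$,
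$$\max_k|z_k^\circ(a)-\bar z_k(a)|\le C\bar\delta.\tag{17}$$

The function $a\mapsto Q(\bar z(a))$ is continuous and lies between $a$ and $Ka$. So we can choose $a_\pm\in[1/(2N),1/3]$ with $Q(\bar z(a_\pm))=\alpha(1\pm C'\bar\delta\sqrt L)$. For large $C'$, (17), Theorem 2 and Theorem 1(b) give
$$P^\circ(\exists k:T_k^\circ>z_k^\circ(a_-))<\alpha<P^\circ(\exists k:T_k^\circ>z_k^\circ(a_+)).$$
Thus $a_-\le a^\circ\le a_+$. With probability at least $1-CN^{-8}$, we conclude that
$$\bar z(a_+)-C\bar\delta\le z^\circ(a^\circ)\le\bar z(a_-)+C\bar\delta.$$
Both bounds are deterministic. Applying Theorem 2 and Theorem 1(b) at these two thresholds finishes the proof. ∎

**Proof of Proposition 3.** Fix $k$, drop it from the notation, and put $r=\sqrt{p_k/n}$. Write $\tilde O$ for bounds up to a factor $CL^C$ that hold with probability at least $1-N^{-30}$. Define $a=W/\sqrt n$, $a'=W^\circ/\sqrt n$, and
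$$\mathsf H=I+n^{-1}\nabla^2\mathcal L(0),\qquad\mathsf H^\circ=I+n^{-1}\nabla^2\mathcal L^\circ(0),\qquad\mathcal T=E\nabla^3\ell(Y_1,0).$$
The quantities $a,a',\mathsf H,\mathsf H^\circ$ are averages of centered i.i.d. terms. Their norms are $\tilde O(r)$, also in $L^m$ for $m\le CL$. For the vectors, this follows from (4). For the matrices, use Bernstein's inequality given the weights and a net on the sphere, together with $\max_i|u_i|=\tilde O(1)$ and $\bar u-1=\tilde O(n^{-1/2})$, where $\bar u=n^{-1}\sum_iu_i$.

The same argument, with an additional $n^{-b-1}$-net in $\theta$, applies to third derivatives. It shows that $n^{-1}\nabla^3\mathcal L$ and $n^{-1}\nabla^3\mathcal L^\circ$ equal $\mathcal T+\tilde O(r)$, uniformly for $|\theta|=\tilde O(r)$. On such a ball,
$$n^{-1}(\mathcal L(\theta)-\mathcal L(0))=\langle a,\theta\rangle-\tfrac12|\theta|^2+\mathcal P(\theta)+\tilde O(r^4),$$
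where $\mathcal P(\theta)=\tfrac12\mathsf H[\theta,\theta]+\tfrac16\mathcal T[\theta,\theta,\theta]$. The corresponding expansion of the gradient has error $\tilde O(r^3)$. The same holds for $\mathcal L^\circ$, with $a+a'$ in place of $a$ and with $\mathcal P^\circ$ built from $\mathsf H^\circ$.

By concavity, the global maximizers lie in such a ball, and $\tilde\theta=a+\nabla\mathcal P(a)+\tilde O(r^3)$. Substitution gives
$$\frac{T^2}{2n}=\tfrac12|a|^2+\mathcal P(a)+\tilde O(r^4),$$
$$\frac{(T^\circ)^2}{2n}=\tfrac12|a'|^2+\mathcal P^\circ(a+a')-\mathcal P^\circ(a)-\langle a',\nabla\mathcal P(a)\rangle+\tilde O(r^4).$$

The corrections are sums of boundedly many terms $\Phi$, each trilinear in three centered averages. Let $\Phi_{-i}$ be obtained by deleting the $i$-th summand from all three. Expand $\Phi-\Phi_{-i}$ and use the independence of $(Y_i,u_i)$ from the other observations. In $L^m$ with $m\le CL$, terms with one, two and three factors from observation $i$ are respectively
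$$\tilde O(r^2/n),\qquad\tilde O(p_kr/n^2),\qquad\tilde O(p_k^2/n^3).$$
Here we use that a single score has norm $\tilde O(\sqrt{p_k})$. A single Hessian has Frobenius norm $\tilde O(p_k)$, and maps a fixed unit vector to one of norm $\tilde O(\sqrt{p_k})$.

All three bounds are $\tilde O(r^2/n)$. Burkholder's inequality for the Doob martingale of $\Phi$ gives $\Phi-E\Phi=\tilde O(r^2/\sqrt n)$. Only terms with three equal indices contribute to $E\Phi$, so $|E\Phi|\le Cr^4$. Both $|T^2-|W|^2|$ and its bootstrap analogue are therefore
$$\tilde O\big(p_k/\sqrt n+p_k^2/n\big).$$
Dividing by $\sqrt{p_k}$ and taking a union bound over $k$ gives (W). ∎

## 8. Proof of Theorem 4

**(a)** Let $Y=\sqrt VZ$, where $Z\sim N(0,I_p)$ and $V-1/2\sim\mathrm{Bernoulli}(\varpi)$ are independent. Take $\varpi_0=1/2$ and $\varpi_1=1/2+1/(4\sqrt n)$. The two laws of the sample have Kullback–Leibler divergence at most $1/4$, and hence total variation distance below $1/2$.

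Given the $V_i$, the statistic $T^2$ has the law of $\bar V\chi_p^2$. Put $h(v)=P(v\chi_p^2>p)$. This function is increasing, and $h'(v)\ge c\sqrt p$ for $v\in[1/2,3/2]$ with $|v-1|\le3/\sqrt p$. Let $V'=1/2+\mathrm{Bin}(n-1,\varpi)/n$. By Chebyshev's inequality and $p\le n$, for $\varpi\in[\varpi_0,\varpi_1]$,
$$\frac d{d\varpi}Eh(\bar V)=nE[h(V'+1/n)-h(V')]\ge c\sqrt p.$$
The two values of $P(T>\sqrt p)$ thus differ by at least $c\sqrt{p/n}$. Le Cam's two-point argument proves (a).

**(b)** For $m\in\{3,4\}$, consider the following model. With probability $e^{-|\theta|^m}$ we observe a draw from $N(\theta,I_p)$. Otherwise we observe a missing-value symbol. Under the true value $\theta^*=0$ nothing is missing, and up to a term free of $\theta$,
$$\ell(Y,\theta)=\langle Y,\theta\rangle-\psi(\theta),\qquad\psi(\theta)=\tfrac12|\theta|^2+|\theta|^m.$$
The score is standard Gaussian and $\psi$ is strongly convex. For $m=3$, the Hessian is nonrandom and Lipschitz, so the model satisfies the regularity conditions of [1]. For $m=4$, it satisfies (S). We use $m=3$ when $s\le1/2$ and $m=4$ otherwise.

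Put $r=\sqrt{p/n}$ and $\mu=nr^m$. In both ranges of $s$, we have $\mu\le\sqrt p$ and $L^Cp/\sqrt n=o(\mu)$ for every fixed $C$. Let
$$a=W/\sqrt n,\qquad a'=\big(W^\circ/\sqrt n-(\bar u-1)a\big)/\bar u.$$
With $\psi^*$ the Legendre transform of $\psi$, for $\bar u>0$,
$$T^2=2n\psi^*(a),\qquad(T^\circ)^2=2n\bar u\big[\psi^*(a+a')-\psi^*(a)-\langle\nabla\psi^*(a),a'\rangle\big].$$
Near zero,
$$\psi^*(a)=\tfrac12|a|^2-|a|^m+O(|a|^{2m-2}),\qquad\nabla\psi^*(a)=a-m|a|^{m-2}a+O(|a|^{2m-3}).$$

Given the weights, $(W,W^\circ)$ consists of $p$ independent Gaussian pairs. So, with probability at least $1-n^{-20}$, we have $\bar u-1=\tilde O(n^{-1/2})$, both $|a|$ and $|a'|$ equal $r(1+o(1))$, and $\langle a,a'\rangle=o(r^2)$. On this event, $n\bar u|a'|^2=|W^\circ|^2+o(\mu)$. Hence
$$T^2=|W|^2-(2+o(1))\mu,\qquad(T^\circ)^2=|W^\circ|^2-(2^{m/2+1}-2+o(1))\mu.$$
Now $|W|^2\sim\chi_p^2$ and $2^{m/2+1}-2>3.5$. Apply Theorem 1(a) to $W^\circ$. With probability tending to one,
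$$P(T>\sqrt p)-P^\circ(T^\circ>\sqrt p)\ge P(p+2.5\mu<\chi_p^2\le p+3.5\mu)-C\delta\ge c\,\mu/\sqrt p.$$
Finally, $\mu/\sqrt p$ equals $p/\sqrt n$ for $m=3$ and $p^{3/2}/n$ for $m=4$. ∎

## References

1. M. Zhilova, *Simultaneous likelihood-based bootstrap confidence sets for a large number of models*, arXiv:1506.05779.
2. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, *Improved central limit theorem and bootstrap approximations in high dimensions*, Ann. Statist. 50 (2022).
3. Z. Gao and W. Zhang, *Cubic-root Gaussian approximation under unrestricted covariance*, arXiv:2608.30221.
4. M. E. Lopes and R. Masini, *High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance*, arXiv:2611.17923.
5. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, *Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions*, arXiv:2611.21474.
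6. V. Chernozhukov and D. Chetverikov, *High-dimensional moderate deviations and Gaussian bootstrap over rectangles*, arXiv:2612.11551.
7. M. Zhilova, *Sharp Berry–Esseen inequalities over ellipsoids*, arXiv:2612.00195.
8. A. Naumov, S. Samsonov, V. Spokoiny and V. Ulyanov, *Effective-dimension bounds in the central limit theorem for centered Euclidean balls*, arXiv:2610.12722.
9. S. Imai and Y. Koike, *Gaussian approximation for high-dimensional U-statistics with size-dependent kernels*, arXiv:2504.10866.
10. L. Cai and Q. Hu, *Approximation theorems for high-dimensional canonical U-statistics: Gaussian chaos and phase transition*, arXiv:2609.20529.
11. S. Portnoy, *Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity*, Ann. Statist. 16 (1988).
12. V. Spokoiny, *Parametric estimation. Finite sample theory*, Ann. Statist. 40 (2012).
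13. V. Spokoiny and M. Zhilova, *Bootstrap confidence sets under model misspecification*, Ann. Statist. 43 (2015).
14. F. Nazarov, *On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure*, Lecture Notes in Math. 1807 (2003).
15. I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994).
16. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
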